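\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\iy}{\infty}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Isospectral potentials for the Sturm-Liouville operator\\ on an arbitrary compact graph}
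\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We consider the Sturm-Liouville operator with standard matching conditions on a compact connected metric graph other than a circle. No restrictions are imposed on the cycles or on the edge lengths. We prove that every nonempty open set of real square-integrable potentials contains an infinite-dimensional real-analytic family of potentials with the same spectrum. Hence there is no compact graph on which one spectrum determines the potential, even locally. The proof rests on a B\'ezout-type identity for the cofactors of the secular matrix and on an estimate of small denominators.

\medskip

{\bf Keywords:} Sturm-Liouville operators on graphs; inverse spectral problem; isospectral potentials; secular polynomial; small denominators.

\medskip

{\bf AMS Mathematics Subject Classification (2010):} 34A55 34B24 34B45 34L40 81Q35

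\section{Introduction}

This paper deals with the recovery of the potential of a Sturm-Liouville operator on a metric graph from a single spectrum. Such operators, also called quantum graphs, describe waves in thin branching structures (see the monographs \cite{BK13, Kur24}). On an interval, one spectrum leaves infinitely many degrees of freedom in the potential. On a graph, waves are reflected at many vertices and the spectrum has a much richer structure, so it is natural to ask whether this freedom survives.

Let $\Gamma$ be a compact connected metric graph with finitely many edges and total length $L$. Loops and multiple edges are allowed, and the lengths are arbitrary. Denote by $L_2(\Gamma)$ the space of real square-integrable functions on $\Gamma$. For $q \in L_2(\Gamma)$, consider the equation
\begin{equation} \label{eqv}
-y'' + q(x) y = \la y
\end{equation}
on the edges, together with the standard conditions at each vertex $v$:
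\begin{equation} \label{mc}
y \text{ is continuous at } v, \qquad \sum_{h \in v} \partial_h y = 0.
\end{equation}
Here $h$ runs over the ends of edges that meet at $v$, and $\partial_h y$ is the derivative directed into the edge. At any vertex of degree one, \eqref{mc} may be replaced by the Dirichlet condition; this choice is fixed once and for all. The problem is self-adjoint. Its eigenvalues $\la_1(q) \le \la_2(q) \le \dots$, counted with multiplicities, depend continuously on $q$.

\begin{ip} \label{ip:1}
Given $\Gamma$ and the spectrum $\{\la_n(q)\}_{n \ge 1}$, find $q$.
\end{ip}

For an interval, Ambarzumian \cite{Amb29} showed that the Neumann spectrum identifies the zero potential, and Borg \cite{Borg46} found that two spectra are needed in general. The isospectral sets for the Dirichlet problem are infinite-dimensional real-analytic manifolds, described by P\"oschel and Trubowitz \cite{PT87}. The case of a circle is covered by the theory of Hill's operator \cite{MT76}.

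On graphs, one spectrum is known to carry a great deal of information. For a simple graph with rationally independent lengths and zero potential, it determines the graph itself \cite{GS01, KN05}. Its ability to identify coupling constants at the vertices is studied in \cite{EKK14}. Ambarzumian's theorem holds on every compact graph without Dirichlet vertices \cite{Dav13, BKS18}. On the other hand, the standard uniqueness theorems for general potentials use several spectra or a Weyl matrix (see the survey \cite{Yur16}).

Non-uniqueness has been obtained for special geometries or special potentials. On star graphs, the Dirichlet spectra of the edges serve as additional parameters \cite{Piv07}. The potential on a loop may remain undetermined even by the Weyl function \cite{Kur10}. Isospectral sets of matrix operators are parametrized in \cite{CK06}, but those deformations need not keep the potential diagonal, so they do not act on graphs. Carlson \cite{Car99} studied the compactness of isospectral sets on certain directed graphs. For an arbitrary graph, Valeev \cite{Val26} recently investigated potentials with finitely many prescribed eigenvalues. As far as we know, it has remained open whether the whole spectrum can determine the potential, at least locally, on a general graph such as a tetrahedron with incommensurable edges.

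Our goal is to answer this question for all graphs. We prove that infinite-dimensional isospectral families exist arbitrarily close to any potential (Theorem~\ref{thm:main}).

The tools that work on an interval are not available here. The Darboux flows do not respect conditions \eqref{mc} at branching vertices. Moreover, for incommensurable lengths the gaps between the numbers $\sqrt{\la_n}$ can be arbitrarily small, so the linearized problem contains small denominators. We proceed in three stages. \textit{First}, we derive a polynomial identity which reduces the linearized problem to division by a single function $D$. \textit{Second}, we perturb the potential so that $D$ admits a power lower bound on the spectrum. This solves the linearized problem, up to a compact error, with a finite loss of derivatives. \textit{Third}, we take the transfer matrices of the edges as the unknowns. The nonlinear terms then decay twice as fast as the linear ones, so the ordinary implicit function theorem absorbs the loss.

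Section~2 contains the main theorem and a formula for the characteristic function. The polynomial identity is derived in Section~3, and the small denominators are estimated in Section~4. We treat the linearized problem in Section~5 and finish the proof in Section~6.

The following conventions are used below.
\begin{itemize}
\item $\la = \rho^2$. For a function $f$ of one variable, $f^-(\ka) := f(-\ka)$.
\item $C$ and $c$ stand for various positive constants. The symbol $O(\rho^{-\iy})$ means $O(|\rho|^{-M})$ for every $M$ as $\rho \to \pm\iy$ along the real line.
\item $\mathbb F$ is the field of germs of functions of $\rho$ that are meromorphic at infinity. On the real line, a nonzero element of $\mathbb F$ behaves at infinity like a nonzero multiple of an integer power of $\rho$.
\end{itemize}

\section{Main result and characteristic function}

In this section, we formulate the main theorem, choose a family of model potentials, and express the characteristic function through scattering matrices.

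\begin{thm} \label{thm:main}
Suppose that $\Gamma$ is not a circle. Then, for every $q_* \in L_2(\Gamma)$ and every $\varepsilon > 0$, there exists an injective real-analytic map $\eta \mapsto q_\eta$ of the open unit ball of $l_2$ into $L_2(\Gamma)$ such that
$$
\| q_\eta - q_* \|_{L_2(\Gamma)} < \varepsilon, \qquad \la_n(q_\eta) = \la_n(q_0), \quad n \ge 1,
$$
for all $\eta$ in this ball.
\end{thm}

On a circle, the translates of a potential are isospectral. Thus, for every compact graph, uniqueness in Inverse Problem~\ref{ip:1} fails on each nonempty open subset of $L_2(\Gamma)$. In general, the family cannot be required to pass through $q_*$ itself, in view of \cite{Dav13, BKS18}. The proof of Theorem~\ref{thm:main} is completed in Section~6.

Fix $q_*$, $\varepsilon$, and a vertex $v_0$ whose degree is different from two. Inserting vertices of degree two does not affect the problem, so we may refine the graph. Number and orient the original edges so that each of them, except the first, starts at an endpoint of an earlier one. Going from the last edge to the first, cut each edge into at least three parts whose lengths increase along the edge and are smaller than all the lengths already chosen. From now on, these parts $e_1, \dots, e_N$, taken in their natural order, are called edges, and $e_j$ is identified with $[0, \ell_j]$. We can make the parts arbitrarily short and ensure the following properties:

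\smallskip

(G1) there are no loops or multiple edges, and $e_2$ is not incident to $v_0$;

(G2) $\ell_1 < \ell_2 < \dots < \ell_N$, and $\ell_1 / \ell_2$ is irrational;

(G3) every edge $e_j$, $j \ge 2$, has a common vertex with some $e_i$, $i < j$.

\smallskip

Choose rationally independent real numbers $\om_j$ and functions $\phi_j \in C_0^\iy(0, \ell_j)$ with $\phi_j \ge 0$, $\int \phi_j = 1$. The \textit{model potentials} are
\begin{equation} \label{model}
q^\theta(x) := \om_j + \theta_j \phi_j(x), \quad x \in e_j, \qquad \theta \in \Theta := (0, \theta_0)^N.
\end{equation}
With short edges, suitable $\om_j$, and small $\theta_0$, we have $\| q^\theta - q_* \| < \varepsilon / 2$ for all $\theta \in \Theta$.

For any potential, let $X_j(\la) = [x_{kl}]_{k, l = 1}^2$ be the transfer matrix of $e_j$, which maps $(y(0), y'(0))$ to $(y(\ell_j), y'(\ell_j))$. The vertex conditions form a linear system for the $2N$ initial values. Its determinant $\Delta(\la)$ is the \textit{characteristic function}, and the zeros of $\Delta$ are exactly the eigenvalues. Expand $\Delta$ with respect to the pairs of columns belonging to the edges and replace each $\det X_j$ by $1$. Then $\Delta$ becomes a polynomial with real constant coefficients which is affine in each matrix $X_j$. We use this polynomial to define $\Delta$ for arbitrary matrices $X_j$.

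On the edge $e_j$, put $\la = \ka^2 + \om_j$ and
\begin{equation} \label{defab}
a_j(\ka) := \tfrac12 (x_{11} + x_{22} - i \ka x_{12} + i \ka^{-1} x_{21}), \quad
b_j(\ka) := \tfrac12 (x_{11} - x_{22} + i \ka x_{12} + i \ka^{-1} x_{21}).
\end{equation}
Omitting the index $j$, we have $\det X = a a^- - b b^-$ and
\begin{equation} \label{invab}
\begin{array}{ll}
2 x_{11} = a + a^- + b + b^-, \quad & 2 i \ka x_{12} = b - b^- - a + a^-, \\
2 x_{22} = a + a^- - b - b^-, \quad & 2 i \ka^{-1} x_{21} = b - b^- + a - a^-.
\end{array}
\end{equation}
For a real potential and real $\ka \ne 0$, it follows that $a^- = \bar a$, $b^- = \bar b$, and $|a|^2 = 1 + |b|^2$.

For an end $h$ of $e_j$, denote the opposite end by $\bar h$. We write $\ell_h$ for $\ell_j$, and likewise for other quantities attached to $e_j$. The end $x = 0$ of $e_j$ is denoted by $h_j$. Put $\ka_j(\rho) := \rho \sqrt{1 - \om_j / \rho^2}$ and $\nu_j := \sqrt{\ka_j / \rho}$; both belong to $\mathbb F$. Define the amplitudes $u_h^\pm$ of a solution $y$ by
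$$
\nu_h \, y(h) = u_h^+ + u_h^-, \qquad \nu_h \, \partial_h y = i \ka_h (u_h^+ - u_h^-).
$$
A direct computation with $h = h_j$ and $\ka = \ka_j$ gives
\begin{equation} \label{edge}
u_{\bar h}^+ = b u_h^+ + a u_h^-, \qquad u_{\bar h}^- = a^- u_h^+ + b^- u_h^-.
\end{equation}

\begin{lem} \label{lem:ab}
For the model potential on an edge of length $\ell$, the following holds.

(i) The functions $\ka a$ and $\ka b$ are entire, and $|a| + |b| \le C e^{\ell |\Ima \ka|}$ for $|\ka| \ge 1$. Moreover, $a = e^{-i \ka \ell} (1 + O(\ka^{-1}))$ for $\Ima \ka \ge -1$, and $b = O(\ka^{-1})$ for $|\Ima \ka| \le 1$.

(ii) On the real line, $b = O(\ka^{-\iy})$. The function $e^{i \ka \ell} a$ has one and the same asymptotic expansion in powers of $\ka^{-1}$ at $+\iy$ and at $-\iy$, beginning with $1 + \frac{i \theta_j}{2 \ka}$. These relations are uniform for bounded complex $\theta_j$.

(iii) If $\theta_j > 0$, then $\ka a$ has no zeros in the closed upper half-plane, and $b \not\equiv 0$.
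\end{lem}

\begin{proof}
Assertion (i) follows from the usual asymptotics of solutions (see \cite[Chapter~1]{PT87}). For (ii), use the asymptotic solution $e^{-i \ka x} \sum_l f_l(x) \ka^{-l}$, where $f_0 = 1$, $2 i f_{l+1}' = f_l'' - \theta_j \phi_j f_l$, and $f_{l+1}(0) = 0$. Each $f_l$ is constant near both ends of the edge. Hence \eqref{edge} gives $e^{i \ka \ell} a \sim \sum_l f_l(\ell) \ka^{-l}$ and $b^- = O(\ka^{-\iy})$.

For real $\ka \ne 0$, we have $|a| \ge 1$. A zero of $a$ with $\Ima \ka > 0$ would produce an eigenvalue $\ka^2$ of the non-negative operator $-d^2/dx^2 + \theta_j \phi_j$ on the line, which is impossible. Finally, at $\ka = 0$ both $\ka a$ and $\ka b$ equal $i x_{21} / 2$, and $x_{21} > 0$ there because $\theta_j \phi_j \ge 0$ is nonzero.
\end{proof}

We now pass to the scattering form of the problem \cite{KS99}, writing the vertex conditions by means of projection matrices (see \cite{BK13, Bond21}). If $\det X_j = 1$ and $a_j \ne 0$ for all $j$, then \eqref{edge} is equivalent to $u^- = Z u^+$, where
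$$
Z = \bigoplus_{j = 1}^N \frac{1}{a_j} \begin{bmatrix} -b_j & 1 \\ 1 & b_j^- \end{bmatrix}_{\ka = \ka_j(\rho)}.
$$
For a vertex $v$, let $T_v$ be the matrix with the entries $\nu_h \nu_{h'} / \sum_{g \in v} \nu_g^2$, $h, h' \in v$. At a Dirichlet vertex, put $T_v = 0$. The vertex conditions read $T(u^+ - u^-) = 0$, $(I - T)(u^+ + u^-) = 0$ with $T = \bigoplus_v T_v$. Equivalently,
$$
u^- = S u^+, \qquad S := 2 T - I.
$$
The matrix $S$ has entries in $\mathbb F$, is symmetric, and satisfies $S^2 = I$. For a real potential and large real $\rho$, both $S$ and $Z$ are unitary.

The original vertex conditions differ from $S u^+ - u^- = 0$ by an invertible matrix over $\mathbb F$. By \eqref{edge}, the passage from the initial values on $e_j$ to $(u_{h_j}^+, u_{\bar h_j}^+)$ has determinant $a_j$, up to a nonzero factor from $\mathbb F$. Consequently,
\begin{equation} \label{Delta}
\Delta(\rho^2) = \gamma(\rho) \, a_1 \cdots a_N \det(S - Z),
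\end{equation}
where $\gamma \in \mathbb F \setminus \{0\}$ does not depend on the unimodular matrices $X_j$.

\section{Secular polynomial}

This section is purely algebraic. As in \cite{BG00}, we treat the transmission coefficients $1/a_j$ as independent variables $z_j$, and we prove a B\'ezout-type identity for the cofactors of the resulting matrix.

Let $\cR := \mathbb F[z_1^{\pm 1}, \dots, z_N^{\pm 1}]$. The \textit{degree} of a monomial $z^k$, $k \in \mathbb Z^N$, is $\deg k := \sum_j k_j \ell_j$. By (G2), the degrees form a dense subgroup of $\mathbb R$. Denote by $\cR(\alpha, \beta)$ the span of the monomials with degrees in $(\alpha, \beta)$. Put
$$
Z_0 := \bigoplus_{j = 1}^N \begin{bmatrix} 0 & z_j \\ z_j & 0 \end{bmatrix}, \quad
P := \det(S - Z_0), \quad P_h := [\adj(S - Z_0)]_{hh}, \quad Q := \sum_{h \in v_0} P_h.
$$
These polynomials are at most quadratic in each variable, and $P_h$ does not contain $z_h$. Let $\one := (1, \dots, 1)$, $t_0 := 0$, and $t_j := 2(\ell_1 + \dots + \ell_j)$. If $G$ is a linear combination of $P_{h_j}$ and $P_{\bar h_j}$, we denote by $G^0$ the result of substituting $z_{j+1} = \dots = z_N = 0$. If $G^0 \ne 0$, we denote by $d(G)$ the largest degree of a monomial in $G^0$.

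\begin{lem} \label{lem:coef}
(i) The monomials $1$ and $z^{2 \cdot \one}$ occur in $P$. For an end $h$ of $e_j$, we have $d(P_h) = t_{j-1}$.

(ii) For every $j \ge 2$, there is a linear combination $G_j$ of $P_{h_j}$ and $P_{\bar h_j}$ such that
$$
t_{j-1} - 2 \ell_{j-1} \le d(G_j) \le t_{j-1} - \ell_1.
$$

(iii) The constant term of $Q$ is nonzero, and
\begin{equation} \label{seam}
Q \equiv \sum_{h \in v_0} z_h^2 P_{\bar h} \pmod P.
\end{equation}
\end{lem}

\begin{proof}
For a set $U$ of ends, the corresponding principal minor of $S$ is
$$
\det S_U = (-1)^{|U|} \prod_v f_v(U), \qquad f_v(U) := 1 - 2 \sum_{h \in U \cap v} T_{hh}.
$$
At a Dirichlet vertex, $f_v = 1$. At any other vertex, $f_v(U)$ is a nonzero multiple of a sum $\sum_{h \in v} \pm \ka_h$. The coefficient of $\rho^{-1}$ in this sum is $-\frac12 \sum \pm \om_h \ne 0$. Thus all principal minors of $S$ are nonzero.

Let $J$ be a set of edges and let $U$ consist of the ends of the remaining edges. The coefficient of $\prod_{j \in J} z_j^2$ equals $(-1)^{|J|} \det S_U$ in $P$, and it equals $(-1)^{|J|} \det S_{U \setminus \{h\}}$ in $P_h$ for $h \in U$. This proves (i).

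By (G3), an end $h$ of $e_j$ and an end $g$ of some $e_i$, $i < j$, meet at a vertex $v$. Let $U$ be the set of the ends of $e_j, \dots, e_N$. In each of $P_h$ and $P_{\bar h}$, divide the coefficient of $\prod_{l < j, \, l \ne i} z_l^2$ by the coefficient of $\prod_{l < j} z_l^2$. By (G1), the ends $\bar g$ and $\bar h$ lie at distinct vertices, both different from $v$. Therefore, up to a common nonzero factor, the two quotients equal
$$
1 - \frac{2 T_{gg}}{f_v(U) + 2 T_{hh}} \qquad \text{and} \qquad 1 - \frac{2 T_{gg}}{f_v(U)}.
$$
They are different, since $T_{gg} T_{hh} \ne 0$. Hence the combination of $P_h$ and $P_{\bar h}$ in which $\prod_{l < j} z_l^2$ cancels still contains a monomial of degree $t_{j-1} - 2 \ell_i$ in $z_1, \dots, z_{j-1}$. This gives (ii).

Since $S^{-1} = S$, the constant term of $Q$ is $\det S \cdot \sum_{h \in v_0} S_{hh}$. The last sum equals $-1$ at a Dirichlet vertex and two minus the degree of $v_0$ otherwise, so it is nonzero. The matrix $Y := \adj(S - Z_0)$ satisfies $S Y \equiv Z_0 Y$ and $Y S \equiv Y Z_0$ modulo $P$. Hence $S Y S \equiv Z_0 Y Z_0$. Taking the trace of the diagonal block corresponding to $v_0$ and using $S^2 = I$, we get \eqref{seam}.
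\end{proof}

Fix a number $\de > 0$ which is not the degree of a monomial and satisfies
$$
\de < \ell_1 / 5, \qquad \de < \ell_j - \ell_{j-1}, \quad j = 2, \dots, N.
$$
Consider the subspace
$$
\mathcal N := \sum_h P_h \, \cR(\de, 2 \ell_h - \de) \subset \cR(\de, 2L - \de).
$$

\begin{lem} \label{lem:lead}
There exist linearly independent elements $f_k \in \mathcal N$, indexed by all $k \in \mathbb Z^N$ with $\de < \deg k < 2L - \de$, such that the exponents of $f_k$ lie in $k + [-2, 2]^N$.
\end{lem}

\begin{proof}
We use a leading-term argument. Put
$$
\psi_l(k) := \max\{ \deg k - t_{l-1} + \de, \, 0 \} - \ell_l k_l, \qquad l = 1, \dots, N.
$$
Order the monomials $z^k$ lexicographically by the vectors $(\psi_N(k), \dots, \psi_1(k), k_1, \dots, k_N)$. It suffices to find $f_k$ whose largest monomial is $z^k$.

Let $G$ be a combination of $P_{h_j}$ and $P_{\bar h_j}$ with $G^0 \ne 0$, and let $m \in \mathbb Z^N$ satisfy
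\begin{equation} \label{condm}
\de < \deg m < 2 \ell_j - \de, \qquad \deg m + d(G) > t_{j-1} - \de.
\end{equation}
We claim that the largest monomial of $z^m G \in \mathcal N$ is $z^{m + \alpha}$, where $\deg \alpha = d(G)$ and $\alpha$ does not depend on $m$.

Take $l > j$ and an exponent $\alpha$ of $G$ with $\alpha_{l+1} = \dots = \alpha_N = 0$. Since $\alpha_j = 0$,
$$
\deg(m + \alpha) - \alpha_l \ell_l \le \deg m + t_{l-1} - 2 \ell_j < t_{l-1} - \de.
$$
Hence $\psi_l(m + \alpha) + \ell_l m_l$ is zero for $\alpha_l = 0$ and negative for $\alpha_l > 0$. Applying this for $l = N, N - 1, \dots, j + 1$, we see that the largest monomial comes from $G^0$. Among the exponents of $G^0$, the value $\psi_j(m + \alpha)$ is maximal exactly when $\deg \alpha = d(G)$, by the second condition in \eqref{condm}. The order of two monomials of equal degree does not change when both are multiplied by $z^m$. The claim follows.

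Taking $G = P_{h_j}$, we obtain as largest monomials all $z^k$ with $t_{j-1} + \de < \deg k < t_j - \de$. Now let $|\deg k - t_{j-1}| < \de$, $j \ge 2$, and take $G = G_j$. By Lemma~\ref{lem:coef}(ii),
$$
\deg k - d(G_j) \in (\ell_1 - \de, \, 2 \ell_{j-1} + \de) \subset (\de, \, 2 \ell_j - \de),
$$
so \eqref{condm} holds for $m = k - \alpha$. No monomial has degree $t_j \pm \de$, so all the required $k$ are covered.
\end{proof}

Fix a finite set $\mathcal K \subset \mathbb Z^N$ such that $\deg k \in [-\de, 2L + \de]$ for $k \in \mathcal K$, and the intervals $(\deg k - \de/2, \deg k + \de/2)$ cover $[-\de, 2L + \de]$.

\begin{thm} \label{thm:bez}
There exists a nonzero $D \in \cR(-\de, \de)$ such that, for every $k \in \mathcal K$,
\begin{equation} \label{bez}
D z^k \equiv \sum_h p_{kh} P_h + p_k Q \pmod P,
\end{equation}
where $p_{kh} \in \cR(\de, 2 \ell_h - \de)$ and $p_k \in \cR(-3 \de, 3 \de)$. Moreover, for each $j$, the ideal generated by $P$ and $D$ contains a nonzero element $E_j$ that does not depend on $z_j$.
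\end{thm}

\begin{proof}
{\bf Step 1.} Call a monomial \textit{interior} if its degree lies in $(2 \de, 2L - 2 \de)$. We show that, for any finite set of interior monomials $z^k$, there is a nonzero $D \in \cR(-\de, \de)$ with $D z^k \in \mathcal N$ for all of them. The argument is the dimension count used for group rings of amenable groups by Tamari \cite{Tam54} (see also \cite{Elek03}).

Let $\Omega_r := \{ k \in \mathbb Z^N \colon |k_l| \le r, \ l = 2, \dots, N \}$, and let $V_r$ be the span of the monomials with exponents in $\Omega_r$ and degrees in $(\de, 2L - \de)$. For fixed $k_2, \dots, k_N$, the degree condition leaves a bounded number of values of $k_1$. Hence only $O(r^{N-2})$ of these exponents lie outside $\Omega_{r-2}$. By Lemma~\ref{lem:lead}, the codimension of $\mathcal N \cap V_r$ in $V_r$ is $O(r^{N-2})$.

Let $r_0$ bound the coordinates of the given exponents. The set $\Omega_{(r - r_0)/2}$ contains at least $c r^{N-1}$ exponents with degrees in $[0, \ell_1)$. A fixed proportion of these degrees falls into one interval of length less than $\de$. Subtracting one such exponent from the others, we find $c r^{N-1}$ exponents in $\Omega_{r - r_0}$ with degrees in $(-\de, \de)$. Seek $D$ in the span of the corresponding monomials. Then $D z^k \in V_r$, and the requirements $D z^k \in \mathcal N$ amount to $O(r^{N-2})$ homogeneous linear equations. For large $r$, they have a nonzero solution.

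\smallskip

{\bf Step 2.} Apart from $1$ and $z^{2 \cdot \one}$, all monomials of $P$ and $Q$ have degrees in $[\ell_1, 2L - \ell_1]$. Let $|\deg m| \le 2 \de$. By Lemma~\ref{lem:coef}(i), the monomial $z^{m + 2 \cdot \one}$ is congruent modulo $P$ to a linear combination of $z^m$ and interior monomials. By Lemma~\ref{lem:coef}(iii), $z^m$ is a linear combination of $z^m Q$ and interior monomials. Thus every $z^k$, $k \in \mathcal K$, is congruent to a combination of interior monomials and at most one term $z^m Q$ with $|\deg m| \le 2 \de$. Applying Step~1 to all the interior monomials that arise, we obtain \eqref{bez}.

\smallskip

{\bf Step 3.} Define the width of a nonzero element of $\cR$ as the difference between the largest and the smallest degree of its monomials. Widths add under multiplication. Up to a unit, a non-invertible divisor of $P$ is a nonconstant polynomial with a nonzero constant term, so its width is at least $\ell_1$. The width of $D$ is less than $2 \de < \ell_1$. Hence $P$ and $D$ are coprime. By Gauss's lemma, they remain coprime as polynomials in $z_j$ over the field of rational functions of the other variables. Clearing the denominators in the corresponding B\'ezout relation gives $E_j$.
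\end{proof}

\section{Small denominators}

In this section, we choose $\theta$ in \eqref{model} so that $D$ is not too small on the spectrum. This is done by excluding parameters, as is customary in small divisor problems.

For $G \in \cR$ and large real $|\rho|$, denote by $G(\rho)$ the value obtained by evaluating the coefficients at $\rho$ and substituting $z_j = 1 / a_j(\ka_j(\rho))$, where $a_j$ corresponds to $q^\theta$. By Lemma~\ref{lem:ab}, $G(\rho)$ has at most power growth, and $Z - Z_0 = O(\rho^{-\iy})$. For large $n$, put $\rho_n := \sqrt{\la_n(q^\theta)}$ and $\rho_{-n} := -\rho_n$. Comparison with the Dirichlet problems on the edges (see \cite{BK13}) and formula \eqref{Delta} give, uniformly in $\theta$,
\begin{equation} \label{weyl}
\rho_n = \frac{\pi n}{L} + O(1), \qquad P(\rho_n) = O(n^{-\iy}).
\end{equation}
Let $\dot\Delta_n$ be the derivative of $\Delta(\rho^2)$ with respect to $\rho$ at $\rho_n$.

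\begin{thm} \label{thm:small}
For almost every $\theta \in \Theta$, there exist $n_0$ and $c$ such that the eigenvalues $\la_n(q^\theta)$, $n \ge n_0$, are simple and
\begin{equation} \label{small}
|D(\rho_n)| \ge |n|^{-c}, \qquad |\dot\Delta_n| \ge |n|^{-c}, \qquad |n| \ge n_0.
\end{equation}
\end{thm}

\begin{proof}
We consider $n > 0$; the case $n < 0$ is identical.

\smallskip

{\bf Step 1.} We first estimate $E_j(\rho)$ for a fixed large $\rho$. Consider Laurent polynomials $E$ with exponents in a fixed finite set and with the largest coefficient of modulus $1$. There is $\beta > 0$ such that the subset of the torus $\mathbb T^N$ where $|E| < t$ has measure at most $C t^\beta$. For one variable, this is seen by factoring $E$, and the general case follows by induction. The largest coefficient of $E_j$ at the point $\rho$ is at least $\rho^{-c}$ in modulus.

By Lemma~\ref{lem:ab}(ii) and Cauchy's estimate in the variable $\theta_l$,
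$$
z_l = e^{i \varphi_l} (1 + O(\rho^{-\iy})), \qquad \frac{\partial \varphi_l}{\partial \theta_l} = -\frac{1 + o(1)}{2 \rho},
$$
where $\varphi_l$ is real and depends only on $\rho$ and $\theta_l$. So the map $\theta \mapsto (e^{i \varphi_l})_{l = 1}^N$ is injective, and its Jacobian is at least $c \rho^{-N}$ in modulus. Consequently, for every $M$ and large $\rho \asymp n$,
\begin{equation} \label{sub}
\mes \{ \theta \in \Theta \colon |E_j(\rho)| < n^{-M} \} \le C n^{N + \beta (c - M)},
\end{equation}
where $\beta$ and $c$ do not depend on $M$.

\smallskip

{\bf Step 2.} The eigenvalue $\la_n(q^\theta)$ is Lipschitz in $\theta$ and non-decreasing in each $\theta_j$. On $e_j$, an eigenfunction equals $y(0) \cos \rho_n x + y'(0) \rho_n^{-1} \sin \rho_n x$ up to a relative error $O(n^{-1})$. By the Riemann-Lebesgue lemma, every normalized eigenfunction with large $n$ satisfies $\sum_j \int \phi_j |y|^2 \ge c$. By first-order perturbation theory, the right derivative of $\la_n$ in the direction $\one$ equals this sum for some normalized eigenfunction. Therefore, for almost every $\theta$, there is an index $j$ with $\partial \rho_n / \partial \theta_j \ge c / n$.

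Let $I_n$ be an interval of bounded length containing $\rho_n$ for all $\theta$. Fix $j$ and all the coordinates of $\theta$ except $\theta_j$. The set $\Sigma := \{ \rho \in I_n \colon |E_j(\rho)| < n^{-M} \}$ does not depend on $\theta_j$. Since $\rho_n$ is a monotone Lipschitz function of $\theta_j$,
$$
\mes \{ \theta_j \colon \rho_n \in \Sigma, \ \partial \rho_n / \partial \theta_j \ge c / n \} \le C n \mes \Sigma.
$$
Integrate over the other coordinates, apply Fubini's theorem and \eqref{sub}, and sum over $j$. This gives
$$
\mes \{ \theta \in \Theta \colon \max_j |E_j(\rho_n)| < n^{-M} \} \le C n^{N + 1 + \beta (c - M)}.
$$
For large $M$, the right-hand side is summable. By the Borel-Cantelli lemma, for almost every $\theta$ we have $\max_j |E_j(\rho_n)| \ge n^{-M}$ for all large $n$. Each $E_j$ belongs to the ideal generated by $P$ and $D$, so \eqref{weyl} yields the first inequality in \eqref{small}.

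\smallskip

{\bf Step 3.} Relation \eqref{bez} now implies $\max_h |P_h(\rho_n)| \ge n^{-c}$. Hence, for the unitary matrix $U := S Z$, we have $\| \adj(I - U) \| = \| \adj(S - Z) \| \ge n^{-c}$ at $\rho_n$. In particular, $\Ker(I - U)$ is spanned by one unit vector $u$, so the eigenvalue is simple and $\adj(I - U) = \mu u u^*$ with $|\mu| \ge n^{-c}$. Lemma~\ref{lem:ab}(i) and Cauchy's estimate give $U^{-1} \dot U = i \diag(\ell_h) + o(1)$, where the dot denotes $d / d\rho$. Since $u^* U^{-1} = u^*$,
$$
\Bigl| \frac{d}{d \rho} \det(I - U) \Bigr| = |\mu| \, |u^* U^{-1} \dot U u| \ge \frac{\ell_1}{2} |\mu|
$$
at $\rho_n$ for large $n$. Together with \eqref{Delta}, this proves the second inequality.
\end{proof}

From now on, $\theta$ is fixed as in Theorem~\ref{thm:small}, and the symbols $X_j$, $a_j$, $b_j$, $\Delta$, $\la_n$ refer to $q^\theta$. We take $n_0$ so large that all the germs in use are defined at $\rho_n$ for $|n| \ge n_0$, and the numbers $\ka_j(\rho_n)$ are real and nonzero.

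\section{Linearized problem}

In this section, we invert, up to a compact error, the part of the linearized problem that corresponds to variations of the coefficients $b_j$.

For a compact interval $I$ of positive length and an integer $s \ge 0$, denote by $\cP^s(I)$ the Hilbert space of the functions
$$
f(\ka) = \int_I \hat f(t) e^{i \ka t} \, dt, \qquad \| f \|_s^2 := \int_{\mathbb R} |f(\ka)|^2 (1 + \ka^2)^s \, d\ka < \iy.
$$
Thus $\hat f$ belongs to $W_2^s(\mathbb R)$ and is supported in $I$. For $I = [-\ell, \ell]$, we have
\begin{equation} \label{point}
|f(\ka)| \le C \| f \|_s (1 + |\ka|)^{-s} e^{\ell |\Ima \ka|}.
\end{equation}
Let $\cP^s_{\mathbb R}(I)$ be the real subspace on which $\hat f$ is real, and put $\mathcal H^s := \bigoplus_j \cP^s_{\mathbb R}([-\ell_j, \ell_j])$. Denote by $l_2^\sigma$ the space of real sequences $g = \{ g_n \}_{n \ge n_0}$ with $\sum n^{2 \sigma} g_n^2 < \iy$.

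By \eqref{invab}, $\Delta$ is a polynomial in $a_j, a_j^-, b_j, b_j^-$ with coefficients in $\mathbb F$. Let $m_j(\rho)$ be its partial derivative with respect to $b_j$, evaluated at the model potential. Formulas \eqref{invab} show that the derivative with respect to $b_j^-$ is $m_j(-\rho)$, and that $m_j(-\rho) = \overline{m_j(\rho)}$ for real $\rho$. Therefore the operator
$$
(\mathcal A B)_n := \sum_{j = 1}^N \bigl( m_j(\rho_n) B_j(\ka_j(\rho_n)) + m_j(-\rho_n) B_j(-\ka_j(\rho_n)) \bigr), \qquad n \ge n_0,
$$
maps $B = (B_j) \in \mathcal H^s$ to a real sequence.

Up to $O(\rho^{-\iy})$, we may compute the derivatives at the point where $b_l = b_l^- = 0$ and $a_l^- = 1 / a_l$ for all $l$. Varying only $b_j$ or only $b_j^-$ from this point preserves unimodularity, so \eqref{Delta} applies and gives
\begin{equation} \label{mj}
m_j(\rho) = \gamma z^{-\one} z_j P_{h_j}(\rho) + O(\rho^{-\iy}), \qquad
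m_j(-\rho) = -\gamma z^{-\one} z_j P_{\bar h_j}(\rho) + O(\rho^{-\iy}).
\end{equation}

A function of large real $\rho$ will be called a \textit{symbol} of order $p$ if it has an asymptotic expansion in $\rho^p, \rho^{p-1}, \dots$, the same at $+\iy$ and at $-\iy$. By Lemma~\ref{lem:ab}(ii), $z^k(\rho)$ is the product of $e^{i \rho \deg k}$ and a symbol of order zero.

\begin{lem} \label{lem:oper}
Let $M > 0$ and $f \in \cP^s(I)$. The functions below can be chosen to depend on $f$ linearly and continuously, and each stated equality holds up to $O(|\rho|^{-M}) \| f \|_s$ for large real $|\rho|$.

(i) For a symbol $\varsigma$ of order $p$, $0 \le p \le s$, there is $\tilde f \in \cP^{s - p}(I)$ with $\tilde f(\rho) = \varsigma(\rho) f(\rho)$.

(ii) For each $j$, there is $\tilde f \in \cP^s(I)$ with $\tilde f(\ka_j(\rho)) = f(\rho)$.

(iii) If $I = [-t, t]$, there are $f_+ \in \cP^s([0, t])$ and $f_- \in \cP^s([-t, 0])$ with $f_+ + f_- = f$.
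\end{lem}

\begin{proof}
Changing $\hat f$ by a combination of finitely many fixed smooth functions supported inside $I$, with coefficients $O(\| f \|_s)$, produces an admissible error. In this way, we can make $f$ vanish at zero to any prescribed order. Multiplication by a sufficiently long partial sum of the expansion of $\varsigma$ then gives an entire function, and (i) follows from the Paley-Wiener theorem. In the same way, we can make the derivatives of $\hat f$ of orders less than $s$ vanish at zero and then cut $\hat f$ at this point. This proves (iii). For (ii), note that $\rho - \ka_j$ is a symbol of order $-1$ in the variable $\ka_j$, and that differentiation is bounded on $\cP^s(I)$. It remains to expand $f(\rho)$ by Taylor's formula at $\ka_j$ and to apply (i) to each term.
\end{proof}

\begin{thm} \label{thm:lin}
There exists an integer $c_1$ such that, for every integer $\sigma \ge c_1$, there is a bounded operator $\mathcal G \colon l_2^\sigma \to \mathcal H^{\sigma - c_1}$ with the following properties:

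(i) $\mathcal A \mathcal G - I$ is a compact operator in $l_2^\sigma$;

(ii) the component $(\mathcal G g)_2$ belongs to $\cP^{\sigma - c_1}([-\ell_2 + \de/2, \ell_2 - \de/2])$ for every $g$.
\end{thm}

\begin{proof}
All the functions constructed below depend on $g \in l_2^\sigma$ linearly and continuously. Each step lowers the index of the space by a number independent of $\sigma$ and of $M$ in Lemma~\ref{lem:oper}, so we omit this index. The sign $\approx$ denotes equality at the points $\rho_n$, $|n| \ge n_0$, up to $O(|n|^{-M}) \| g \|$, where $M$ can be made as large as we wish. Put $g_{-n} := g_n$.

\smallskip

{\bf Step 1.} Fix $\chi$ with $\hat\chi \in C_0^\iy(-\de, \de)$ and $\chi(0) = 1$, and define
$$
H(\rho) := \sum_{|n| \ge n_0} \frac{g_n z^{\one}(\rho_n)}{\gamma(\rho_n) D(\rho_n)} \cdot
\frac{e^{i L (\rho - \rho_n)} \Delta(\rho^2)}{\dot\Delta_n (\rho - \rho_n)} \, \chi(\rho - \rho_n).
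$$
We have $|\Delta(\rho^2)| \le C (1 + |\rho|)^N e^{L |\Ima \rho|}$. By the maximum principle, the same bound holds for $\Delta(\rho^2) / (\rho - \rho_n)$, uniformly in $n$. Hence, by \eqref{small}, the $n$-th term has norm at most $C |n|^{s + c} |g_n|$ in $\cP^s([-\de, 2L + \de])$. The series converges in this space with a fixed loss in the index, and
\begin{equation} \label{interp}
(\gamma z^{-\one} D H)(\rho_n) = g_n, \qquad |n| \ge n_0.
\end{equation}

\smallskip

{\bf Step 2.} Apply to $\hat H$ a smooth partition of unity subordinate to the intervals that define $\mathcal K$. By Lemma~\ref{lem:oper}(i), we obtain
$$
H \approx \sum_{k \in \mathcal K} z^k H_k, \qquad H_k \in \cP([-\de/2, \de/2]).
$$
Multiply this by $D$ and use \eqref{bez}, \eqref{weyl}, and Lemma~\ref{lem:oper}(i) once more. This gives
$$
D H \approx \sum_h P_h w_h + Q w, \qquad w_h \in \cP([\de/2, 2 \ell_h - \de/2]), \quad w \in \cP([-4 \de, 4 \de]).
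$$
Split $w \approx w_+ + w_-$ by Lemma~\ref{lem:oper}(iii). According to \eqref{seam},
$$
Q w \approx \sum_{h \in v_0} \bigl( P_h w_+ + P_{\bar h} z_h^2 w_- \bigr).
$$
Here $w_+ \in \cP([0, 4 \de])$, and $z_h^2 w_-$ can be replaced by an element of $\cP([2 \ell_h - 4 \de, 2 \ell_h])$. Absorbing these terms into the functions $w_h$, we arrive at
\begin{equation} \label{DH}
D H \approx \sum_h P_h w_h, \qquad w_h \in \cP([0, 2 \ell_h]).
\end{equation}
By (G1), the two functions $w_h$ belonging to $e_2$ have not been changed.

\smallskip

{\bf Step 3.} By Lemma~\ref{lem:oper}(i),(ii), there are $B_j^1, B_j^2 \in \cP([-\ell_j, \ell_j])$ such that
$$
B_j^1(\ka_j) \approx w_{h_j} / z_j, \qquad B_j^2(\ka_j) \approx -w_{\bar h_j} / z_j.
$$
For $j = 2$, the interval can be shortened by $\de/2$ at both ends. Relations \eqref{mj}, \eqref{interp}, and \eqref{DH} yield
$$
\sum_{j = 1}^N \bigl( m_j(\rho) B_j^1(\ka_j) + m_j(-\rho) B_j^2(\ka_j) \bigr) \approx g_n
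$$
at both points $\rho = \rho_n$ and $\rho = -\rho_n$. The function $\ka_j(\rho)$ is odd. Averaging over these two points, we see that $B_j(\ka) := \frac12 (B_j^1(\ka) + B_j^2(-\ka))$ satisfies $(\mathcal A B)_n \approx g_n$. Replacing each $\hat B_j$ by its real part replaces $\mathcal A B$ by its real part. Take the resulting element of $\mathcal H^{\sigma - c_1}$ as $\mathcal G g$. Then (ii) holds, and for large $M$ we have $|(\mathcal A \mathcal G g)_n - g_n| \le C n^{-\sigma - 1} \| g \|$, which implies (i).
\end{proof}

\section{Inverse problem}

In this section, we prove Theorem~\ref{thm:main}. Fix an integer $s \ge 2$ so large that
$$
\sigma := 2 s - N - 1 \ge s + c_1.
$$
For $\xi = (A, B) \in \mathcal H^{2s} \times \mathcal H^s$, define the matrices $X_j^\xi$ by \eqref{invab} with $a_j + A_j$ and $b_j + B_j$ in place of $a_j$ and $b_j$. Their entries are even in $\ka$ and real for real $\ka$, and they are entire functions of $\la$. Let $\Delta_\xi$ be the corresponding characteristic function. Put
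\begin{equation} \label{Psi}
\Psi_j(\xi) := \det X_j^\xi - 1 = (a_j^- A_j + a_j A_j^-) - (b_j^- B_j + b_j B_j^-) + A_j A_j^- - B_j B_j^-.
\end{equation}
Each expression in parentheses is even, and so it has no pole at zero. By Lemma~\ref{lem:ab} and \eqref{point}, $\Psi_j$ is a continuous polynomial map into the space $\mathcal E_j$ of even functions in $\cP^{2s}_{\mathbb R}([-2 \ell_j, 2 \ell_j])$.

To return from matrices to potentials, we use the following result of P\"oschel and Trubowitz \cite[Chapter~3]{PT87}.

\begin{prop} \label{prop:PT}
For a real $q \in L_2(0, \ell)$, let $\bar q$ be its mean value and let $\{ \mu_n \}_{n \ge 1}$ be the zeros of $x_{12}(\la)$ in increasing order. The map
$$
q \mapsto \Bigl( \bar q, \ \bigl\{ \mu_n - (\pi n / \ell)^2 - \bar q \bigr\}, \ \bigl\{ n \log((-1)^n x_{22}(\mu_n)) \bigr\} \Bigr) \in \mathbb R \times l_2 \times l_2
$$
is a local real-analytic isomorphism at every point.
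\end{prop}

\begin{lem} \label{lem:real}
There is a real-analytic map $\xi \mapsto q(\xi) \in L_2(\Gamma)$, defined near zero, such that $q(0) = q^\theta$ and the following holds. If $\Psi_j(\xi) = 0$ for all $j$, then the matrices $X_j^\xi$ are the transfer matrices of $q(\xi)$.
\end{lem}

\begin{proof}
Fix an edge of length $\ell$, and denote the entries of $X_j^\xi$ by $\tilde x_{kl}$. By \eqref{invab} and \eqref{point}, the increments of $x_{11}$, $x_{22}$, and $\ka x_{12}$ are $O(\| \xi \| (1 + |\ka|)^{-s} e^{\ell |\Ima \ka|})$. Apply Rouch\'e's theorem in discs of a small fixed radius in the $\ka$-plane. For small $\xi$, it gives simple zeros $\tilde\mu_n$ of $\tilde x_{12}$ with
$$
\tilde\mu_n - \mu_n = O(n^{1 - s} \| \xi \|), \qquad \tilde x_{22}(\tilde\mu_n) - x_{22}(\mu_n) = O(n^{-s} \| \xi \|).
$$
These quantities are analytic in the complexified variable $\xi$, and they are real for real $\xi$. Since $s \ge 2$, Proposition~\ref{prop:PT} provides a potential $q(\xi)$ on the edge, analytic in $\xi$, with the same mean value as $q^\theta$ and with the data $\tilde\mu_n$, $\tilde x_{22}(\tilde\mu_n)$. Denote the entries of its transfer matrix by $y_{kl}$.

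Suppose that $\det X_j^\xi \equiv 1$. Then $\tilde x_{11}(\tilde\mu_n) = 1 / \tilde x_{22}(\tilde\mu_n) = y_{11}(\tilde\mu_n)$. So the three differences $\tilde x_{12} - y_{12}$, $\tilde x_{22} - y_{22}$, $\tilde x_{11} - y_{11}$ vanish at all the zeros of $y_{12}$. Since the mean values of the potentials agree, the standard asymptotics of solutions show that these differences are $o(|\ka|^{-1} e^{\ell |\Ima \ka|})$. Their quotients by $y_{12}$ are entire and tend to zero on the circles $|\ka| = (n + \frac12) \pi / \ell$. By Liouville's theorem, the differences vanish. The remaining entries coincide because both determinants equal $1$.
\end{proof}

The next lemma shows that the equations $\Psi_j = 0$ are regular at zero. Its proof is a linearized form of the classical recovery of $a$ from $b$ by a Cauchy integral (see \cite{Mar86}).

\begin{lem} \label{lem:det}
For each $j$, there is a finite-dimensional space $\mathcal F_j \subset \bigcap_r \cP^r_{\mathbb R}([-\ell_j, \ell_j])$ such that the linear part of \eqref{Psi} maps $\cP^{2s}_{\mathbb R}([-\ell_j, \ell_j]) \times \mathcal F_j$ onto $\mathcal E_j$.
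\end{lem}

\begin{proof}
We omit the index $j$. Let $w \in \mathcal E$ and $W := w / (a a^-)$. By Lemma~\ref{lem:ab}(iii), the function $W$ is analytic near the real line, where it is real and even, and $W(0) = 0$. Assume first that
\begin{equation} \label{mom}
\int_{\mathbb R} \ka^{2l} W(\ka) \, d\ka = 0, \qquad l = 0, \dots, s - 1.
\end{equation}
Put
$$
K(\ka) := \frac{1}{2 \pi i} \int_{\mathbb R} \frac{W(t) \, dt}{t - \ka}, \qquad \Ima \ka > 0.
$$
The odd moments of $W$ also vanish, so $\ka^{2s} K$ is the Cauchy integral of $t^{2s} W(t)$. Hence $K$ and $\ka^{2s} K$ belong to the Hardy class $H^2$ of the upper half-plane. The function $K$ continues analytically across the real line, on which $K^- = \bar K$ and $K + K^- = W$. In particular, $K(0) = 0$.

Define $A := a K$. This function is regular at zero and satisfies $a^- A + a A^- = w$ on the real line. Consequently, $A^- = w / a - a^- K$ there. By Lemma~\ref{lem:ab}(i),(iii), both $e^{i \ka \ell} A$ and $e^{i \ka \ell} A^-$ are boundary values of functions from $H^2$. Therefore $\hat A$ is supported in $[-\ell, \ell]$. Since $A^- = \bar A$ and $\ka^{2s} A \in L_2(\mathbb R)$, we have $A \in \cP^{2s}_{\mathbb R}([-\ell, \ell])$.

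Now let $w$ be arbitrary. Let $\mathcal F$ consist of the functions $B = \ka^2 p(\ka^2) b$, where $p$ is a real polynomial of degree less than $s$. For such $B$ and real $\ka$, we have $b^- B + b B^- = 2 \ka^2 p(\ka^2) |b|^2$. The matrix
$$
\Bigl[ \int_{\mathbb R} \ka^{2 + 2k + 2l} \frac{|b|^2}{|a|^2} \, d\ka \Bigr]_{k, l = 0}^{s - 1}
$$
is positive definite, because $b \not\equiv 0$. So $p$ can be chosen to make \eqref{mom} hold for $w + b^- B + b B^-$ in place of $w$. The first part of the proof then supplies $A$.
\end{proof}

\begin{lem} \label{lem:fin}
The entire functions $f$ that satisfy $|f(\rho)| \le C_f (1 + |\rho|)^N e^{L |\Ima \rho|}$ and vanish at all $\rho_n$, $|n| \ge n_0$, form a finite-dimensional space.
\end{lem}

\begin{proof}
Let such a function $f \not\equiv 0$ vanish at zero to order $p$. The points $\rho_n$ are distinct. By Jensen's formula in the disc $|\rho| < R$ and by \eqref{weyl},
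$$
p \log R + \frac{2 L R}{\pi} - C \log R \le N \log R + \frac{2 L R}{\pi} + O(1), \qquad R \to \iy,
$$
where $C$ does not depend on $f$. Thus $p \le N + C$, so $f$ is determined by a fixed number of its Taylor coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Step 1.} Let $\mathcal B$ be the space of all $B \in \mathcal H^s$ with $\mathcal A B \in l_2^\sigma$, equipped with the graph norm. It is a separable Hilbert space. It contains all $B$ whose components decay rapidly on the real line, in particular the space $\mathcal F := \bigoplus_j \mathcal F_j$. Since $\sigma - c_1 \ge s$, the operator $\mathcal G$ is bounded from $l_2^\sigma$ to $\mathcal B$. On $\mathcal X := \mathcal H^{2s} \times \mathcal B$, consider the maps
$$
\Psi(\xi) := (\Psi_j(\xi))_{j = 1}^N, \qquad \Phi(\xi) := \{ \Delta_\xi(\la_n) \}_{n \ge n_0}.
$$
Both vanish at zero.

At $\la = \la_n$, the entries of $X_j$ are $O(n)$. Their increments due to $A_j$ and $B_j$ are $O(n^{1 - 2s}) \| A \|_{2s}$ and $O(n^{1 - s}) \| B \|_s$, respectively. Recall that $\Delta$ is affine in each of the $N$ matrices. Apart from $(\mathcal A B)_n$, every term of $\Delta_\xi(\la_n) - \Delta(\la_n)$ contains a factor $A_j$ or two factors $B_j$. Such a term is $O(n^{N - 2s}) = O(n^{-\sigma - 1})$. Therefore $\Phi$ is a continuous polynomial map from $\mathcal X$ to $l_2^\sigma$. Its derivative at zero has the form
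$$
\Phi'(A, B) = \mathcal A B + \mathcal C A,
$$
where $\mathcal C$ is compact.

\smallskip

{\bf Step 2.} Let $\Psi'$ be the derivative of $\Psi$ at zero, and let $\mathcal T := \Ker \Psi'$. We show that the restriction of $\Phi'$ to $\mathcal T$ has a closed range of finite codimension and an infinite-dimensional kernel.

By Lemma~\ref{lem:det}, $\Psi'$ has a bounded right inverse with values in $\mathcal H^{2s} \times \mathcal F$. For $B \in \mathcal B$, apply this right inverse to $\Psi'(0, B)$ and subtract the result from $(0, B)$. This defines a bounded operator $\mathcal J \colon \mathcal B \to \mathcal T$. Its kernel is contained in $\mathcal F$, and $\Phi' \mathcal J - \mathcal A$ is compact. By Theorem~\ref{thm:lin}(i), the operator $\Phi' \mathcal J \mathcal G - I$ is compact in $l_2^\sigma$. So the range $\mathcal Y$ of $\Phi' \mathcal J \mathcal G$ is closed and has finite codimension. The same is then true of $\Phi'(\mathcal T) \supset \mathcal Y$.

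Let $\mathcal B_0 \subset \mathcal B$ consist of the elements with $B_j = 0$ for $j \ne 2$ and $\hat B_2 \in C_0^\iy(\ell_2 - \de/2, \ell_2)$. This space is infinite-dimensional. By Theorem~\ref{thm:lin}(ii), it meets the range of $\mathcal G$ only at zero. For $B$ in a subspace of finite codimension in $\mathcal B_0$, we have $\Phi' \mathcal J B \in \mathcal Y$. Hence $\Phi' \mathcal J (B - \mathcal G g) = 0$ for some $g$, which may be chosen to depend linearly on $B$. The map $B \mapsto B - \mathcal G g$ is injective, and $\Ker \mathcal J$ is finite-dimensional. Thus the kernel of $\Phi'$ in $\mathcal T$ is infinite-dimensional.

\smallskip

{\bf Step 3.} Let $\Pi$ be the orthogonal projection of $l_2^\sigma$ onto $\Phi'(\mathcal T)$. The derivative at zero of the map $(\Psi, \Pi \Phi)$ is onto $\bigoplus_j \mathcal E_j \times \Phi'(\mathcal T)$. By the implicit function theorem, the equations
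$$
\Psi(\xi) = 0, \qquad \Pi \Phi(\xi) = 0
$$
define, in a small neighborhood of zero, an infinite-dimensional real-analytic Hilbert manifold $\mathcal M$. Take the neighborhood so small that Lemma~\ref{lem:real} applies and $\| q(\xi) - q^\theta \| < \varepsilon / 2$. For $\xi \in \mathcal M$, the function $\Delta_\xi$ is the characteristic function of the potential $q(\xi)$. The map $\xi \mapsto q(\xi)$ is injective on $\mathcal M$, because the transfer matrices determine $\xi$ by \eqref{defab}.

For $\xi \in \mathcal M$, the function $\Delta_\xi(\rho^2)$ is even and obeys the growth bound of Lemma~\ref{lem:fin}. The sequence of its values at the points $\rho_n$, $n \ge n_0$, lies in the finite-dimensional space $\Ker \Pi$. By Lemma~\ref{lem:fin}, all these functions belong to one finite-dimensional space. Their values at each fixed point are polynomials in $\xi$. Hence $\xi \mapsto \Delta_\xi$ is a real-analytic map of $\mathcal M$ into a finite-dimensional space.

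Choose a point $\xi_0 \in \mathcal M$ at which the differential of this map has maximal rank. Near $\xi_0$ the rank is constant, so the level set through $\xi_0$ is locally a real-analytic submanifold of finite codimension in $\mathcal M$. It is still infinite-dimensional, and a chart parametrizes a part of it injectively by the unit ball of $l_2$. Denote this parametrization by $\xi(\eta)$ and put $q_\eta := q(\xi(\eta))$.

All the potentials $q_\eta$ have the same characteristic function, so their spectra coincide as sets. Each $\la_n(q_\eta)$ is a continuous function on the ball with values in this discrete set, and is therefore constant. Finally, $\| q_\eta - q_* \| < \varepsilon$. The theorem is proved.
\end{proof}

\begin{remark}
The proof shows that isospectral families exist arbitrarily close to the potential \eqref{model} for almost every $\theta$. It does not show that they pass through this potential, since Step~3 may move the base point. The jumps of the model potential at the inserted vertices are used in Lemma~\ref{lem:coef}. We do not claim a version of Theorem~\ref{thm:main} in the $C^\iy$ topology, nor a description of the exceptional potentials that are determined by their spectrum.
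\end{remark}

\end{document}
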